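\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\kk{\mathbf{k}}
\def\one{\mathbf{1}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\uEnd{\underline{\operatorname{End}}}
\def\FP{\operatorname{FPdim}}
\def\Tilt{\operatorname{Tilt}}
\def\Ver{\operatorname{Ver}}
\def\TL{\operatorname{TL}}
\def\St{\mathrm{St}}
\def\ev{\mathrm{ev}}
\def\coev{\mathrm{coev}}

\title[The ADET classification in positive characteristic]
{The ADET classification of finite tensor categories in positive characteristic}
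\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the finite tensor categories over an algebraically closed field of characteristic $p>0$ that are generated by a self-dual object of Frobenius--Perron dimension less than $2$. We assume neither semisimplicity nor the existence of a braiding or a pivotal structure.

The categories fall into types $A$, $T$, $D$ and $E$. Once the dimension and the loop value of the generator are fixed, their number is the same as over the complex numbers, even when $p$ divides the Coxeter number. The non-semisimple ones are the mixed higher Verlinde categories, certain quotients of these by an invertible object of order two, and two exceptional categories in characteristic $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}

Jones \cite{Jones} discovered that the index of a subfactor, if it is less than $4$, equals $4\cos^2(\pi/h)$ for an integer $h$. The subfactors in this range were classified by Ocneanu and others \cite{Ocneanu, Kawahigashi, Izumi}. Their principal graphs are $A_n$, $D_{2n}$, $E_6$ and $E_8$. The diagrams $D_{2n+1}$ and $E_7$ do not occur, and each of $E_6$ and $E_8$ occurs twice.

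In the language of tensor categories, this is the classification of the complex fusion categories generated by a self-dual object of dimension less than $2$. The tadpole graphs $T_n$ then join the list, and one speaks of the ADET classification.

Over a field of characteristic $p>0$ the problem changes, because a small object can generate a non-semisimple category. The higher Verlinde categories \cite{BE, BEO, Coulembier2} are generated by an object of dimension $2\cos(\pi/p^n)$, and for $n\geq 2$ they are not semisimple. The classical arguments use Jones--Wenzl projectors and the symmetry of fusion matrices, and neither is available here.

In this paper we carry out the classification in every positive characteristic. We begin by introducing the categories that appear in it.

\subsection{Small pairs and higher Verlinde categories}

Let $\kk$ be an algebraically closed field of characteristic $p>0$.

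\begin{definition}
A \emph{small pair} $(\cD,V)$ consists of a finite tensor category $\cD$ over $\kk$ and an object $V$ that generates it, such that $V\cong V^*$ and $1<\FP V<2$. Two small pairs are \emph{equivalent} if there is a tensor equivalence that matches the generators.
\end{definition}

The object $V$ is simple, so its self-duality $\coev:\one\to V\otimes V$, $\ev:V\otimes V\to\one$ is unique up to rescaling. The \emph{loop value} $\delta:=\ev\circ\coev\in\kk$ is therefore an invariant of the pair. We write $\delta=-\zeta-\zeta^{-1}$.

Suppose that $\zeta$ is a root of unity. Let $N$ be the order of $\zeta^2$ if $\zeta\neq\pm1$, and let $N:=p$ if $\zeta=\pm 1$. For $n\geq1$ we put
\[
h:=Np^{n-1}.
\]
To these data one attaches a finite braided tensor category $\cC=\Ver(\zeta,n)$, the \emph{mixed higher Verlinde category} \cite{BEO, STWZ, Decoppet}. It is generated by a self-dual object of loop value $\delta$ and dimension $2\cos(\pi/h)$, and it is semisimple exactly when $n=1$. If $h\geq 3$, and $p>2$ or $n=1$, then it has a unique non-trivial invertible object $u$. Note that $p$ and $h$ determine $N$ and $n$.

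\subsection{Related categories and preceding results}

Over $\mathbb{C}$, Kirillov--Ostrik \cite{KO} recast the classification in terms of commutative algebras in the Verlinde category of $\mathfrak{sl}_2$. Etingof--Ostrik \cite{EOgraphs} described the semisimple module categories by graphs. Jones \cite{JonesAnnular}, Morrison--Peters--Snyder \cite{MPS} and Bigelow \cite{Bigelow} obtained presentations of the categories of types $D$ and $E$ from the action of annular diagrams. Edie-Michell \cite{EM} extended the classification of complex fusion categories to normal generators.

In characteristic $p$, the structure of $\Ver(\zeta,n)$ is due to Benson--Etingof--Ostrik \cite{BEO} for $\zeta=1$, and to Sutton--Tubbenhauer--Wedrich--Zhu \cite{STWZ} and D\'ecoppet \cite{Decoppet} in general. Coulembier--Etingof \cite{CE} related objects of small dimension to $N$-spherical functors. Finite \emph{symmetric} tensor categories are now known to admit tensor functors to higher Verlinde categories \cite{CF, OAI}. The categories that we study need not be braided.

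\subsection{Our results $1/2$: the classification}

\begin{theorem}\label{main}
The following assertions hold.
\begin{enumerate}[(1)]
\item For every small pair, $\zeta$ is a root of unity and $\FP V=2\cos(\pi/h)$, where $h=Np^{n-1}\geq 4$ for some $n\geq 1$.
\item Fix $\delta$ and $h$ as in (1). The equivalence classes of small pairs with these invariants are the following.
\[
\begin{array}{c|c|c|c}
\text{type}&\text{exists if and only if}&\text{number}&\text{semisimple if and only if}\\ \hline
A&\text{always}&1&n=1\\
T&h\text{ is odd and }\zeta^h=1&1&n=1\\
D&h\equiv2\pmod 4&2&n=1\text{ or }p=2\\
E&h=12\text{ or }h=30&2&(p,h)\neq(2,12)
\end{array}
\]
Type $A$ is $\cC$. Type $T$, and type $D$ for odd $p$, are categories of modules over $\one\oplus u\in\cC$. The others are categories of modules over the exceptional algebras $A_\Delta\in\cC$ of Proposition \ref{models}.
\end{enumerate}
\end{theorem}

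Part (1) is a direct consequence of the known classification of tensor ideals of tilting modules. The content of the theorem is part (2). We point out a consequence.

\begin{corollary}
If a small pair is not semisimple, then one of the following holds.
\begin{enumerate}[(1)]
\item It is a mixed higher Verlinde category with $n\geq 2$.
\item The characteristic is odd, and it is the category of modules over $\one\oplus u$ in a mixed higher Verlinde category with $n\geq2$.
\item The characteristic is $2$, and it is one of the two pairs of Section \ref{example}.
\end{enumerate}
\end{corollary}

\subsection{Our results $2/2$: the two steps of the proof}

A small pair is the same thing as a commutative algebra $(A,\sigma)$ in the Drinfeld center of $\cC$ satisfying two conditions (Lemma \ref{central}). We determine $A$ first and the half-braiding $\sigma$ second.

\begin{theorem}[Theorem \ref{algebras}]
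The algebra $A$ is $\one$, $\one\oplus u$ or an exceptional algebra $A_\Delta$.
\end{theorem}

The starting point is Proposition \ref{chain}, which locates the non-semisimplicity of a self-adjoint functor of norm less than $2$. It takes the place of the classification of graphs of small norm.

\begin{theorem}[Theorem \ref{flat}]
An exceptional algebra has exactly two commutative central structures. They are given by the braiding of $\cC$ and by its inverse.
\end{theorem}

Here we adapt the annular method of \cite{JonesAnnular, MPS, Bigelow}. In characteristic $p$ we cannot split off the Temperley--Lieb diagrams, so the method yields relations only up to error terms. These are removed by means of the ribbon twist.

\subsection{Example: the exceptional categories in characteristic $2$}\label{example}

Let $p=2$ and $h=12$, so that $N=n=3$ and $\delta=1$. The two categories of type $E$ have four simple objects $\one$, $V$, $W$ and $W\otimes V$, where $\FP W=\sqrt2$. We have
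\[
V\otimes V\cong\one\oplus (W\otimes V),
\]
and $W\otimes W$ is a non-split extension of $\one$ by $\one$. The matrix of $V\otimes-$ on the Grothendieck group is of type $F_4$ rather than $E_6$.

\subsection{Question: generators that are not self-dual}

Self-duality gives $V^{**}\cong V$, and this is what brings the Temperley--Lieb category into play.

\begin{question}
Which finite tensor categories are generated by an object $V$ with $\FP V<2$ and $V^{**}\not\cong V$?
\end{question}

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects the results that we quote and passes from small pairs to central algebras. Section \ref{sec:chain} studies self-adjoint functors. Section \ref{sec:models} constructs the exceptional algebras. Section \ref{sec:algebras} determines the underlying algebras. Section \ref{sec:flat} determines the half-braidings and completes the proof of Theorem \ref{main}.

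\subsection{Notations and conventions}

We follow \cite{EGNO} for tensor categories and module categories. Module categories are finite, and their actions are exact in each variable. We write $V^j$ for $V^{\otimes j}$, and often $YX$ for $Y\otimes X$. The category of right modules over an algebra $A\in\cC$ is $\cC_A$. The Chebyshev polynomials $U_j$ are defined by $U_0=1$, $U_1=x$ and $xU_j=U_{j-1}+U_{j+1}$. We put
\[
\lambda:=2\cos(\pi/h),\qquad \langle j\rangle:=\frac{\sin(j\pi/h)}{\sin(\pi/h)}.
\]

\section{Higher Verlinde categories and central algebras}\label{sec:prelim}

\subsection{Tilting modules}

Let $\TL$ be the Temperley--Lieb category with generator $V$ and loop value $\delta$. Its Karoubi envelope is the category $\Tilt$ of tilting modules for Lusztig's quantum $\mathfrak{sl}_2$. The indecomposable objects are $T_0=\one$, $T_1=V$, $T_2,\dots$, where $T_j$ is the summand of $V^j$ that does not occur in a lower power. If $\zeta$ is a root of unity, then
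\begin{equation}\label{CG}
V\otimes T_i\cong T_{i-1}\oplus T_{i+1}\qquad(0\leq i\leq N-2,\ T_{-1}:=0),
\end{equation}
and $[T_j]=U_j([V])$ whenever $j=Np^s-1$ with $s\geq0$.

We fix $a\in\kk$ with $a^2=\zeta$. The formula $c_{V,V}=a+a^{-1}\coev\circ\ev$ defines a braiding $c$. Replacing $a$ by $a^{-1}$ gives the inverse braiding $c^-_{Y,Z}=c_{Z,Y}^{-1}$. Let $\theta$ be the ribbon twist, and put $\theta_j:=(-1)^ja^{j(j+2)}$. If a morphism $g$ with source $V^j$ is killed by precomposition with every cup, then
\begin{equation}\label{twist}
g\circ\theta=\theta_j\,g.
\end{equation}
In particular $\theta_j$ is the only eigenvalue of $\theta$ on $T_j$.

\subsection{The categories $\Ver(\zeta,n)$}

\begin{theorem}[{\cite{Coulembier1, Coulembier2, BEO, STWZ, Decoppet}}]\label{facts}
The following assertions hold.
\begin{enumerate}[(1)]
\item If $\zeta$ is not a root of unity, then $\Tilt$ has no non-zero proper tensor ideal. Otherwise its non-zero proper tensor ideals are the ideals $\cI_n$ generated by $T_{h-1}$, where $h=Np^{n-1}$ and $n\geq1$. The ideal $\cI_n$ contains no non-zero morphism $T_i\to T_j$ with $i,j\leq h-2$.

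\item The category $\Tilt/\cI_n$ is a full monoidal subcategory of a finite tensor category $\cC=\Ver(\zeta,n)$, and it contains the projective objects of $\cC$. The braiding, the twist and the $\mathbb{Z}/2$-grading extend to $\cC$, and $\FP V=\lambda$. A faithful monoidal functor from $\Tilt/\cI_n$ to a finite tensor category extends uniquely to a tensor functor on $\cC$.

\item If $n=1$, then $\cC$ is semisimple with simple objects $T_0,\dots,T_{h-2}$.

\item Let $n\geq2$. Then $\cC$ has a tensor subcategory $\cC'\simeq\Ver(\zeta',n-1)$ with $\zeta'=\pm1$. The simple objects of $\cC$ are the pairwise non-isomorphic objects $T_i\otimes L$, where $0\leq i\leq N-1$ and $L\in\cC'$ is simple. If $V'$ is the generator of $\cC'$, then
\begin{equation}\label{top}
[V\otimes T_{N-1}]=2[T_{N-2}]+[V'].
\end{equation}
Here $V'=0$ if $p=n=2$. The indecomposable projective objects are the $T_i$ with $h/p-1\leq i\leq h-2$, and $\St:=T_{h/p-1}$ is simple.

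\item Let $h\geq 3$, and let $G$ be the group of invertible objects of $\cC$. If $p>2$ or $n=1$, then $G=\{\one,u\}$ and the projective cover of $u$ is $T_{h-2}$. Otherwise $G$ is trivial.
\end{enumerate}
\end{theorem}

For $n=1$ we put $\St:=\one$. For $n\geq2$, iterating (4) gives subcategories $\Ver(\pm1,r)$ for $1\leq r\leq n-1$. We denote their tilting objects by $T_i^{[r]}$ and their generators by $V^{[r]}$. The simple objects of $\cC'$ are the products $\bigotimes_r T^{[r]}_{i_r}$ with $i_1\leq p-2$ and $i_r\leq p-1$. All simple objects of $\cC$ are self-dual. If $n\geq 2$ and $p$ is odd, then $u=T^{[1]}_{p-2}$. For $n\geq2$ the group $G$ acts freely on the simple objects of $\cC'$ and of $\cC$.

\subsection{Module categories}

A module category $\cM$ is \emph{exact} if $P\otimes X$ is projective for every projective $P\in\cC$ and every $X\in\cM$. An algebra $A$ is exact if $\cC_A$ is. If $\cM$ is exact and indecomposable, then $\cM\simeq\cC_{\uEnd(X)}$ for every $X\neq0$ \cite[Chapter 7]{EGNO}. Taking the Frobenius--Perron dimension of the underlying object gives a positive additive function $d$ on $\cM$ with $d(YX)=\FP(Y)d(X)$.

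\begin{theorem}[{Coulembier--Stroi\'nski--Tubbenhauer \cite{CST}}]\label{CSTthm}
An algebra in a finite tensor category is exact if and only if it has no non-zero nilpotent ideal.
\end{theorem}

The next lemma is the module version of the construction of abelian envelopes in \cite{BEO}.

\begin{lemma}\label{extend}
Let $\Tilt$ act on a finite abelian category $\cM$. Assume that $T_{h-1}$ acts by zero and that $\St\otimes X\neq0$ for all $X\neq0$. Then the action extends uniquely to $\cC$.
\end{lemma}

\begin{proof}
Let $P_\bullet$ be a projective resolution of $Y\in\cC$. The complex $\St\otimes P_\bullet$ is homotopy equivalent in $\Tilt/\cI_n$ to the projective object $\St\otimes Y$. The functor $\St\otimes-$ on $\cM$ is exact and faithful, so $P_\bullet\otimes X$ has homology only in degree $0$. We define $Y\otimes X$ to be this homology.

This is exact in both variables. The same argument applied to the augmented complex shows that it agrees with the given action. It is associative because $P_\bullet\otimes P'_\bullet$ resolves $Y\otimes Y'$. Any extension that is exact in both variables is given by the same formula.
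\end{proof}

\subsection{Small pairs as central algebras}

\begin{lemma}\label{central}
Theorem \ref{main}(1) holds. Moreover, $(A,\sigma)\mapsto\cC_A$ is a bijection between the following sets.
\begin{enumerate}[(1)]
\item The isomorphism classes of commutative algebras $(A,\sigma)$ in the Drinfeld center of $\cC$ such that $A$ is exact and $\Hom(\one,A)=\kk$.
\item The equivalence classes of small pairs with invariants $\delta$ and $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
A small pair gives a monoidal functor $\Tilt\to\cD$, unique up to isomorphism. We have $\dim\End_\cD(V^j)\leq(\FP V)^{2j}$, whereas $\dim\End_{\TL}(V^j)$ is the $j$-th Catalan number. Hence the functor is not faithful. By Theorem \ref{facts} its kernel is some $\cI_n$, and it extends to a surjective tensor functor $\cC\to\cD$. This proves Theorem \ref{main}(1).

A surjective tensor functor preserves projectives, so $\cD$ is an indecomposable exact $\cC$-module category. By \cite[Section 6]{BN}, the algebra $A=\uEnd(\one_\cD)$ has a canonical half-braiding $\sigma$ for which it is commutative, and $\cD\simeq\cC_A$ under $\cC$.

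Conversely, let $(A,\sigma)$ be as in (1). The $A$-bimodules form a finite tensor category, and $\sigma$ embeds $\cC_A$ into it as a monoidal subcategory closed under subquotients. The dual of a quotient of $Y\otimes A$ is a subobject of $Y^*\otimes A$. Hence $\cC_A$ is rigid, and we obtain a small pair whose central algebra is $(A,\sigma)$.
\end{proof}

We suppress the functor $\cC\to\cD$ from the notation. Thus $\Hom_\cD(Y,\one)=\Hom_\cC(Y,A)$. By the construction of $\sigma$, a morphism $f:Y\to\one$ in $\cD$ satisfies
\begin{equation}\label{pass}
(1_V\otimes f)\circ c_{Y,V}=f\otimes 1_V
\end{equation}
if and only if $\sigma_V$ agrees with $c_{A,V}$ on the image of $Y\to A$. A half-braiding is determined by $\sigma_V$, since every object of $\cC$ is a quotient of a tilting object.

\section{Self-adjoint functors of norm less than $2$}\label{sec:chain}

In this section we show that a non-semisimple module category contains an object on which $T_0,\dots,T_{N-1}$ act irreducibly.

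\begin{proposition}\label{chain}
Let $F$ be an exact endofunctor of a finite abelian category that is adjoint to itself. Assume that there is a positive additive function $d$ with $d(FY)=\lambda d(Y)$, where $\lambda<2$. If $FY$ is not semisimple for some simple $Y$, then there are simple objects $Z_0,\dots,Z_s$ with $s\geq1$ such that the following hold.
\begin{enumerate}[(1)]
\item $FZ_i\cong Z_{i-1}\oplus Z_{i+1}$ for $0\leq i<s$, where $Z_{-1}:=0$.
\item $Z_{s-1}$ is not a direct summand of $FZ_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
For simple $Y$ and $Z$, let $b_{YZ}$ be the multiplicity of $Z$ in $FY$. By adjunction, the multiplicity of $Z$ in the top of $FY$ equals that of $Y$ in the socle of $FZ$. Let $\Gamma$ be the graph on the simple objects in which $Y$ and $Z$ are joined when $Z$ occurs in the top or in the socle of $FY$. Along an edge, both $b_{YZ}$ and $b_{ZY}$ are positive. We call the edge \emph{heavy} if $b_{YZ}b_{ZY}\geq2$.

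The matrix $(b_{YZ})$ has spectral radius $\lambda<2$. Comparison with the affine Dynkin diagrams gives the following.
\begin{enumerate}[(a)]
\item We have $b_{YZ}b_{ZY}\leq3$. In particular $b_{YY}\leq1$, and the top and the socle of each $FY$ are multiplicity free.
\item The graph $\Gamma$ has no cycle of length at least $3$.
\item A component of $\Gamma$ that contains a heavy edge is a path without loops, and it contains no other heavy edge.
\end{enumerate}

Write $FY=S(Y)\oplus U(Y)$, where $S(Y)$ is semisimple and $U(Y)$ has no simple summand. The socle of $U(Y)$ lies in its radical. We use two kinds of arrows.
\begin{itemize}
\item We write $Y\Rightarrow Z$ if $Z$ occurs in both the top and the socle of $U(Y)$. Then $b_{YZ}\geq2$, and the edge is heavy.
\item We write $Y\to Z$ if $Z$ occurs in the top but not in the socle of $FY$. Equivalently, $Y$ occurs in the socle but not in the top of $FZ$. Then $U(Y)$ and $U(Z)$ are non-zero, and we do not have $Z\to Y$.
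\end{itemize}

Suppose that $U(Y)\neq0$ and that no double arrow starts at $Y$. By (a), a factor of the top of $U(Y)$ gives an arrow $Y\to Z$, and a factor of its socle gives an arrow $Z'\to Y$.

Assume now that a single arrow exists. By (b) there is a maximal path $Y_0\to\dots\to Y_t$ with $t\geq1$, and its vertices are distinct. By the previous paragraph a double arrow starts at each of $Y_0$ and $Y_t$. This contradicts (a) if the two lie on the same edge, and (c) otherwise. So there is no single arrow, and a double arrow starts at every $Y$ with $U(Y)\neq0$.

Choose $Y\Rightarrow Z$. By (a) and (c), its component is a path in which $U$ vanishes at every vertex other than $Y$. Let $Z_0,\dots,Z_{s-1}=Z,\,Z_s=Y$ be the part of this path that runs from an end point through $Z$ to $Y$. Then (1) holds. Finally, $Z$ occurs only once in the top of $FY$, so it is not a summand of $S(Y)$. This proves (2).
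\end{proof}

\begin{corollary}\label{goodobject}
Let $\cM$ be an indecomposable exact $\cC$-module category that is not semisimple. Then $n\geq2$, and there is an object $X$ such that $T_iX$ is simple for $0\leq i\leq N-1$.
\end{corollary}

\begin{proof}
An exact module category over a semisimple category is semisimple, so $n\geq2$. Suppose that $V\otimes-$ preserves semisimple objects. Then so does every tilting object. A simple object $Y$ is a quotient of the projective object $P\otimes Y$, where $P$ is the projective cover of $\one$, and this object is semisimple. So $Y$ is projective, contrary to the assumption.

Thus Proposition \ref{chain} applies to $V\otimes-$. By \eqref{CG} we have $T_iZ_0\cong Z_i$ for $i\leq\min\{s,N-1\}$. If $s\leq N-2$, then \eqref{CG} shows that $Z_{s-1}$ is a summand of $VZ_s$, which is false. Hence $X=Z_0$ has the required property.
\end{proof}

\section{Semisimple module categories and the exceptional algebras}\label{sec:models}

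\subsection{Graphs}

\begin{lemma}\label{graphs}
Let $\cM$ be a semisimple indecomposable $\cC$-module category, where $h\geq3$.
\begin{enumerate}[(1)]
\item The matrix of $V\otimes-$ is the adjacency matrix of a graph of type $A$, $D$, $E$ or $T$ with Coxeter number $h$.
\item If $n\geq2$, then the graph is $D_{N+1}$ with $p=n=2$ and $N\geq3$, or $E_6$ with $p=3$, or $E_7$, or $E_8$.
\item If the graph has no loop, then it determines $\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The matrix is symmetric and irreducible with norm $\lambda$, so this is \cite[Chapter 1]{GHJ}.

(2) Let $X_0,\dots,X_s$ be a path that starts at a leaf and has no branch vertex or loop before $X_s$. If $s\geq N-1$, then $X_i\cong T_iX_0$ for $i\leq N-1$. By \eqref{top}, $X_{N-2}$ then occurs twice in $VX_{N-1}$, which is impossible. So $s\leq N-2$. Since $h\geq2N$, this excludes types $A$ and $T$. It forces $h=2N$ in type $D$, and $N\geq4$ in type $E_6$.

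(3) As in \cite{EOgraphs}, an action of $\TL$ with a given tree is described up to equivalence by scalars $w_{xy}$ on the oriented edges, with $w_{xy}w_{yx}=1$ and $\sum_yw_{xy}=\delta$. These are determined recursively, starting from the leaves. Now apply Lemma \ref{extend}.
\end{proof}

\subsection{The exceptional algebras}

We attach a Dynkin diagram $\Delta$ to $\cC$ in the following cases.
\begin{itemize}
\item If $p=n=2$ and $N\geq3$, then $\Delta=D_{N+1}$.
\item If $h=12$, then $\Delta=E_6$. If $h=30$, then $\Delta=E_8$.
\end{itemize}
For $(p,h)=(2,30)$ there are two diagrams. In all cases $N\geq3$ and $p\nmid N$. Let $X$ be the end of a longest arm of $\Delta$, and let $r$ be its distance from the branch vertex. Thus $r=N-2$, $2$ and $4$ respectively. We have $r\leq N-2$ except when $(p,h)=(2,12)$.

In the case $(p,h)=(2,12)$ we have $\cC'=\Ver(1,2)$. Its simple objects are $\one$ and $V'$. The object $V'$ is projective of loop value $0$, and $V'\otimes V'$ is the projective cover of $\one$.

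\begin{proposition}\label{models}
There is an indecomposable exact module category $\cM_\Delta$ with a simple object $X$ that has the following description.
\begin{itemize}
\item If $(p,h)\neq(2,12)$, it is semisimple with graph $\Delta$.
\item If $(p,h)=(2,12)$, it is $\cC'\oplus\cC'$. The object $X$ is the unit of the first summand, and $V$ acts by the matrix $E=\left(\begin{smallmatrix}0&\one\\ \one&V'\end{smallmatrix}\right)$.
\end{itemize}
Put $A_\Delta:=\uEnd(X)$. Then the following assertions hold.
\begin{enumerate}[(1)]
\item The dimension of $\Hom(V^jX,X)$ is the number of closed walks of length $j$ in $\Delta$ based at $X$.
\item The algebra $A_\Delta$ is commutative for $c$ and for $c^-$.
\item Let $\Delta=D_{N+1}$, and let $\tau$ be the autoequivalence that exchanges the two leaves other than $X$. Then for all $f:V^jX\to X$ we have
\[
(1_V\otimes f)\circ(c_{V^j,V}\,c_{V,V^j}\otimes1_X)=1_V\otimes\tau(f).
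\]
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{models}}

We build the action over a ring of characteristic $0$ and then reduce it. Let $R$ be a discrete valuation ring of characteristic $0$ with residue field $\kk$ that contains a primitive $4h$-th root of unity $\tilde a$ lifting $a$. Such a lift exists, because $a$ has order $4N$ for odd $p$ and order $N$ for $p=2$. Let $K$ be an algebraic closure of the fraction field of $R$. The element $\tilde\delta:=-\tilde a^2-\tilde a^{-2}$ is a Galois conjugate of $-\lambda$, so it is an eigenvalue of $\Delta$.

\subsubsection{The case $(p,h)\neq(2,12)$}
Let $(v_x)$ be the eigenvector for $\tilde\delta$ whose entry at the branch vertex is $1$. Its entries are of the form $U_i(\tilde\delta)/U_s(\tilde\delta)$ with $i\leq s\leq N-2$, so they are units of $R$. The scalars $w_{xy}=v_y/v_x$ define an action of $\TL_R$ on a direct sum of copies of the category of finitely generated free $R$-modules, indexed by the vertices of $\Delta$.

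\subsubsection{The case $(p,h)=(2,12)$}
The element $\delta':=\tilde\delta-\tilde\delta^{-1}$ satisfies $\delta'^2=2$. Hence the Jones--Wenzl projector on three strands with loop value $\delta'$ is defined over $R$. Let $\cT$ be the additive envelope of the quotient of $\TL_R(\delta')$ by this projector, and call its generator $V'$.

Over $\kk$ the category $\cT$ becomes a full subcategory of $\cC'$. Over $K$ its Karoubi envelope is semisimple with graph $A_3$. In both cases $\dim\Hom(V'^{\,2j},\one)=2^{j-1}$ for $j\geq1$. Hence the morphism spaces of $\cT$ are free over $R$.

Let $V$ act on $\cT\oplus\cT$ by the matrix $E$. We use the scalars $\tilde\delta$ and $\tilde\delta^{-1}$ on the off-diagonal entries, and the self-duality of $V'$ on the diagonal entry. The loop values at the two summands are $\tilde\delta$ and $\tilde\delta^{-1}+\delta'=\tilde\delta$, so this is an action of $\TL_R$. Over $K$ it is semisimple with graph $E_6$, and $X$ is the end of a longest arm.

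\subsubsection{Reduction}
Reducing to $\kk$ gives an action of $\Tilt$ on $\cM_\Delta$. On the Grothendieck group, $V$ acts by the matrix of $\Delta$, or of $F_4$ if $(p,h)=(2,12)$. This matrix is killed by $U_{h-1}$, so $T_{h-1}$ acts by zero. The object $\St$ multiplies the Perron--Frobenius dimension function by a positive number. Thus Lemma \ref{extend} applies.

A semisimple module category is exact. If $(p,h)=(2,12)$, then $T_2$ acts by $\left(\begin{smallmatrix}0&V'\\ V'&V'\otimes V'\end{smallmatrix}\right)$, whose entries are projective. Every indecomposable projective object of $\cC$ is a summand of some $V^j\otimes T_2$, so $\cM_\Delta$ is exact in this case too.

The $R$-module $\Hom(V^jX,X)$ is free, and its reduction is the corresponding space in $\cM_\Delta$. This proves (1).

By Kirillov--Ostrik \cite[Theorem 6.1]{KO} and Galois conjugation, the algebra $\uEnd(X)$ over $K$ is commutative for either braiding. Note here that $N+1$ is even when $\Delta=D_{N+1}$. Commutativity means that
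\[
f\circ(1\otimes g)=g\circ(1\otimes f)\circ(c_{V^i,V^j}\otimes1_X)
\]
for all $f:V^iX\to X$ and $g:V^jX\to X$. This identity holds over $K$, hence over $R$, and hence over $\kk$. This proves (2).

If $\Delta=D_{N+1}$, then over $K$ the algebra $\uEnd(X)$ is $\one\oplus T_{h-2}$. The automorphism $\tau$ acts on $T_{h-2}$ by $-1$. The double braiding of $V$ with $T_{h-2}$ is $\tilde a^{-2h}=-1$ as well. So the identity (3) holds over $K$, and it reduces to $\kk$ in the same way. \qed

\section{The underlying algebra}\label{sec:algebras}

This section is devoted to the following theorem.

\begin{theorem}\label{algebras}
Let $(\cD,V)$ be a small pair. Then $A=\uEnd(\one_\cD)$ is isomorphic to $\one$, to $\one\oplus u$ or to an exceptional algebra $A_\Delta$.
\end{theorem}

We prove it in Section \ref{proofalgebras} by viewing $\cD$ as a module category over $\cC'$.

\subsection{Orbits}

We call an indecomposable exact module category \emph{standard} if it has a simple object $X$ with $\uEnd(X)\cong\bigoplus_{g\in H}g$ for a subgroup $H\subset G$.

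\begin{proposition}\label{standard}
If $\zeta=\pm1$, then every indecomposable exact $\cC$-module category is standard.
\end{proposition}

This will be proved by induction on $n$, together with Proposition \ref{key}. Let $\zeta$ be arbitrary, let $n\geq2$, and assume that Proposition \ref{standard} holds for $\cC'$. Let $\cM$ be an indecomposable exact $\cC$-module category.

As a $\cC'$-module category, $\cM$ is equivalent to $\cC'_B$ for an algebra $B$. Let $J$ be the largest nilpotent ideal of $B$. The subcategory $\cC'_{B/J}$ is closed under subquotients and contains all simple objects of $\cM$. By Theorem \ref{CSTthm} it is exact, so it is a direct sum of standard module categories. The simple objects of one summand form an \emph{orbit}.

A simple object $X$ is \emph{primitive} if $d(X)$ is minimal in its orbit. Recall that $G$ acts freely on the simple objects of $\cC'$. So for primitive $X$ we have the following.
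\begin{itemize}
\item The objects $LX$, with $L\in\cC'$ simple, are simple and exhaust the orbit of $X$.
\item We have $LX\cong L'X$ if and only if $L'\cong gL$ for some $g\in G$ with $gX\cong X$.
\end{itemize}

\begin{lemma}\label{smallsimple}
Let $L\in\cC'$ be simple with $1<\ell:=\FP L<2$. Then $L\cong gV^{[t]}$ with $g\in G$, $t\leq n-1$ and $p^t\geq4$. In particular $\sqrt2\leq\ell=2\cos(\pi/p^t)<\lambda$. Moreover, the following hold.
\begin{enumerate}[(1)]
\item If $p$ is odd, then $[L]^2=1+[K]$, where $K$ is simple, $\FP K>1$ and $\FP K\neq2$.
\item If $p=2$, then $[L]^2=2+[V^{[t-1]}]$, where $V^{[1]}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-invertible simple object has dimension at least $\sqrt2$. So exactly one factor $T_i^{[t]}$ of $L$ is non-invertible. Up to an invertible object we may assume that $i+1\leq p^t/2$. If $i\geq2$, then $p^t\geq7$, and the dimension is at least $1+2\cos(2\pi/7)>2$. Hence $i=1$. The formulas are \eqref{CG} and \eqref{top}. In (1) we have $K=T_2^{[t]}$, and $\FP K=\ell^2-1\neq2$ because $p^t\neq6$.
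\end{proof}

\subsection{Main proposition}

\begin{proposition}\label{key}
In the setting above, let $X$ be a primitive object such that $X_i:=T_iX$ is simple for $0\leq i\leq N-1$. Then one of the following holds.
\begin{enumerate}[(1)]
\item $\uEnd(X)\cong\bigoplus_{g\in H}g$, where $H\subset G$ is the stabilizer of $X$.
\item $(p,h)=(2,12)$, and $(\cM,X)$ is equivalent to $(\cM_{E_6},X)$.
\end{enumerate}
\end{proposition}

We normalize $d(X)=1$. Then the numbers $d(X_i)=\langle i+1\rangle$ are strictly increasing, because $N\leq h/2$. We have
\begin{equation}\label{VX}
VX_i\cong X_{i-1}\oplus X_{i+1}\quad(i\leq N-2),\qquad [VX_{N-1}]=2[X_{N-2}]+[V'X_0].
\end{equation}

\begin{lemma}\label{orbits}
One of the following holds.
\begin{enumerate}[(1)]
\item The objects $X_0,\dots,X_{N-1}$ are primitive and lie in distinct orbits.
\item $(p,h)=(2,12)$, the objects $X_0$ and $X_1$ are primitive and lie in distinct orbits, and $X_2\cong V'X_1$.
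\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (1) fails. Let $j\geq1$ be minimal such that $X_j$ is not primitive or lies in the orbit of an earlier $X_i$. Write $X_j\cong LY$, with $Y$ primitive and $L\in\cC'$ simple, and put $\ell:=\FP L$. By \eqref{VX}, $X_j$ is a summand of $VX_{j-1}$. Adjunction therefore gives
\begin{equation}\label{adj}
\Hom(LX_{j-1},VY)\neq0.
\end{equation}
The object $LX_{j-1}$ is simple, because $X_{j-1}$ is primitive.

\emph{Case 1: we can take $Y=X_i$ with $i<j$.}
Suppose that $i\leq j-2$. Then \eqref{adj} and \eqref{VX} force $i=j-2$ and $\ell=1$. This gives $d(X_j)=d(X_{j-2})$, which is false. So $i=j-1$, and
\[
1<\ell=\frac{\langle j+1\rangle}{\langle j\rangle}<\frac{j+1}{j}\leq2.
\]
We apply Lemma \ref{smallsimple}. Since $\ell<\lambda$, we have $j\geq2$. Since $\ell\geq\sqrt2$, we have $j=2$. Then $\ell<3/2$, so $p^t=4$ and $\ell=\sqrt2$. The equation $\lambda^2-1=\sqrt2\lambda$ gives $h=12$. Thus $N=n=3$ and $L=V'$, which is (2).

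\emph{Case 2: the orbit of $Y$ contains none of $X_0,\dots,X_{j-1}$.}
Here $\ell>1$. We show that this case does not occur. By \eqref{adj} we have $[VY]=[LX_{j-1}]+w$, where $w$ is the class of an object. Applying $d$ gives
\[
\ell^2\leq\lambda\langle j+1\rangle/\langle j\rangle\leq\lambda^2<4.
\]
So Lemma \ref{smallsimple} applies. If $j=1$, then $w\neq0$, because $\ell\neq\lambda$. Multiplying by $[L]$, we obtain
\begin{equation}\label{Lsquare}
[VX_j]=[L]^2[X_{j-1}]+[L]w.
\end{equation}

Suppose that $p$ is odd and $j\leq N-2$. Then \eqref{Lsquare} reads $[X_{j+1}]=[KX_{j-1}]+[L]w$. Hence $w=0$, $j\geq2$ and $X_{j+1}\cong KX_{j-1}$. It follows that
\[
[VX_{j+1}]=[KX_{j-2}]+[K][X_j].
\]
The first term is a simple class outside the orbit of $Y$, and the second is supported on that orbit. We compare with \eqref{VX}. If $j+1\leq N-2$, then $[K][X_j]=[X_j]$. If $j+1=N-1$, then $[K][X_j]=2[X_j]$. Both contradict Lemma \ref{smallsimple}(1).

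Suppose that $p$ is odd and $j=N-1$. Then \eqref{Lsquare} reads
\[
[X_{N-2}]+[V'X_0]=[KX_{N-2}]+[L]w.
\]
Since $KX_{N-2}\not\cong X_{N-2}$, we get $[L]w=[X_{N-2}]$. So the orbit of $X_{N-2}$ contains an object of smaller dimension. This contradicts primitivity.

Suppose that $p=2$. By \eqref{Lsquare}, $X_{j-1}$ occurs at least twice in $VX_j$. Hence $j=N-1$ and
\[
[V'X_0]=[V^{[t-1]}X_{N-2}]+[L]w.
\]
If $t\geq3$, then $V'X_0\cong V^{[t-1]}X_{N-2}$. This forces $N=2$ and $V^{[t-1]}\cong V^{[n-1]}$, although $t\leq n-1$. So $t=2$ and $\ell=\sqrt2$. Then $w$ is the class of a simple object in the orbit of $X_0$, of dimension less than $\sqrt2$. Thus $w=[X_0]$.

Now $VY$ has length two, so $X_0$ is a subobject or a quotient of it. By adjunction $Y\cong X_1$. This is impossible: for $j\geq2$ these objects lie in different orbits, and for $j=1$ they have different dimensions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
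Assume that Lemma \ref{orbits}(1) holds. We first check that every $X_i$ has stabilizer $H$. Clearly $H$ fixes $X_i$. Conversely, let $g\in G$ fix $X_i$, where $i\geq1$. Then $g$ permutes the composition factors of $VX_i$ and preserves orbits. If $i\leq N-2$, then $X_{i-1}$ is the only factor in its orbit. If $i=N-1$, it is the only repeated factor. So $g$ fixes $X_{i-1}$, and by induction $g\in H$.

By Theorem \ref{facts}(4), $LX$ is now simple for every simple $L\in\cC$, and $LX\cong L'X$ if and only if $L'\cong gL$ with $g\in H$. Put $A:=\uEnd(X)$. It has a subobject $A_0:=\bigoplus_{g\in H}g$. For simple $L$ we have
\[
\dim\Hom(\St\otimes L,A)=\dim\Hom(LX,\St\otimes X)=\dim\Hom(\St\otimes L,A_0),
\]
because both sides are $1$ if $L\in H\cdot\St$ and $0$ otherwise. Since $\St\otimes L$ is projective, it follows that $\Hom(L,\St\otimes(A/A_0))=0$ for all simple $L$. Hence $A=A_0$, which is (1).

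Assume that Lemma \ref{orbits}(2) holds. The group $G$ is trivial, so $\cC'X_0\oplus\cC'X_1\simeq\cC'\oplus\cC'$ is a subcategory of $\cM$ closed under subquotients. It is stable under $V$, because $VX_0\cong X_1$ and $VX_1\cong X_0\oplus V'X_1$. Every object of $\cM$ is a quotient of $P\otimes X$ for some projective $P$, so this subcategory is all of $\cM$.

The braiding makes $V\otimes-$ a $\cC'$-module functor, and makes $\ev$ and $\coev$ module transformations. So the action of $\Tilt$ is given by a self-duality of the matrix $E$. Its coevaluation has three non-zero coordinates: $b_0$ and $b_1$ on the off-diagonal entries, and $b_2$ on $V'$. The loop value at the first summand fixes the ratio $b_0/b_1$. Automorphisms of $E$ rescale $(b_0,b_1)$ by an arbitrary common factor, and $b_2$ by an arbitrary square. Hence the action is unique up to equivalence, and Lemma \ref{extend} gives (2).
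\end{proof}

\subsection{Proof of Proposition \ref{standard}}

Let $n=1$. For $p=2$ the category $\cC$ is that of vector spaces. For odd $p$, the graph of $\cM$ has odd Coxeter number, so it is of type $A$ or $T$. If $X$ is its end vertex, then $\uEnd(X)$ is $\one$ or $\one\oplus u$.

Let $n\geq2$. Since $h=p^n$, Lemma \ref{graphs}(2) shows that $\cM$ is not semisimple. Take $X$ as in Corollary \ref{goodobject}, and write $X\cong LX'$ with $X'$ primitive. Since $L\otimes T_iX'$ is simple, so is $T_iX'$. Proposition \ref{key} now applies to $X'$, and its second alternative is excluded because $h\neq12$. \qed

\subsection{Proof of Theorem \ref{algebras}}\label{proofalgebras}

Suppose that $\cD$ is not semisimple. By Corollary \ref{goodobject}, the objects $T_i\otimes X$ are simple for some $X$ and all $i\leq N-1$. Hence the $T_i$ are themselves simple in $\cD$. The unit object is primitive, so Proposition \ref{key} gives the assertion.

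Suppose that $\cD$ is semisimple. The unit object has minimal dimension, so it is the end of a longest arm of the graph. The graph is not $E_7$, since the end of the arm of length two would have dimension $\langle4\rangle/\langle3\rangle$, which lies strictly between $1$ and $\sqrt2$. If $n=1$ and the graph is of type $A$, $T$ or $D$, then \eqref{CG} shows that $A$ is $\one$ or $\one\oplus u$. In all other cases $A\cong A_\Delta$, by Lemma \ref{graphs}(2) and (3). \qed

\section{Half-braidings}\label{sec:flat}

It remains to find the commutative central structures on the algebras of Theorem \ref{algebras}.

\subsection{The algebra $\one\oplus u$}

\begin{proposition}\label{current}
Assume that $G\neq\{\one\}$. The number of small pairs with $A\cong\one\oplus u$ is $1$ if $h$ is odd and $\zeta^h=1$. It is $2$ if $h\equiv2\pmod4$, and $0$ otherwise.
\end{proposition}

\begin{proof}
We first compute $c_{u,u}$. The categorical dimension of $u$ is $-(-\zeta)^h$. Indeed, for $n=1$ it is $U_{h-2}(\delta)$. For $n\geq2$, iterating \eqref{top} shows that $V^{[1]}$ has categorical dimension $2(-\zeta)^{h/p}=\pm2$, and we evaluate $U_{p-2}$ at this number. By Theorem \ref{facts}(5), $u$ has twist $\theta_{h-2}$ and parity $h$. Therefore
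\[
c_{u,u}=-(-\zeta)^h\,\theta_{h-2}=-a^{h^2}.
\]

Let $(\one\oplus u,\sigma)$ give a small pair. Since $V$ is simple in $\cD$, we have $uV\not\cong V$. So $\sigma_V$ is diagonal, and on $u$ it equals $t\,c_{u,V}$ for a scalar $t$. Compatibility with $\ev$ gives $t^2=1$. Commutativity means that $t^hc_{u,u}=1$.

Conversely, let $t=\pm1$ satisfy this equation. Then $u$ is a central object of order two with trivial self-braiding. So $\one\oplus u$ has a unique commutative multiplication with $u\otimes u\cong\one$, and this algebra is exact. Different values of $t$ give non-isomorphic central algebras.

If $h$ is odd, the equation has a solution if and only if $\zeta^h=1$, and the solution is unique. If $h$ is even, then $p$ is odd, $N$ is even, and $a^N$ is a primitive fourth root of unity. Both values of $t$ are solutions if $N\equiv2\pmod 4$, and neither is a solution otherwise.
\end{proof}

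\subsection{The exceptional algebras}

\begin{theorem}\label{flat}
There are exactly two small pairs with $A\cong A_\Delta$. They correspond to $(A_\Delta,c)$ and $(A_\Delta,c^-)$.
\end{theorem}

Both pairs exist, by Proposition \ref{models}(2) and Lemma \ref{central}. Let $(\cD,V)$ be any small pair with $A\cong A_\Delta$. We put
\[
m:=2r+2,\qquad H_j:=\Hom_\cD(V^j,\one).
\]
We write $\equiv$ for equality modulo Temperley--Lieb morphisms, and $\overline{H}_j$ for the corresponding quotient of $H_j$.

By Theorem \ref{facts}(1), the Temperley--Lieb diagrams are linearly independent in $H_j$ for $j\leq m+2$. Counting walks by means of Proposition \ref{models}(1), we find
\begin{equation}\label{dims}
\overline{H}_j=0\quad(j<m),\qquad\dim\overline{H}_m=1,\qquad\dim\overline{H}_{m+2}\leq m+1.
\end{equation}
For the last count, consider the walks of length $r+2$ that start at $X$. There are $r+2$ ending at the branch vertex, against $r+1$ on a half-line. There is at most one ending at distance $r+2$. The other numbers are the same as on a half-line. So the excess is at most $(r+2)^2-(r+1)^2=m+1$.

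We fix $S\in H_m$ with $S\not\equiv0$. By \eqref{dims}, the composite of $S$ with any cup is a Temperley--Lieb morphism.

\subsubsection{The annular relation}

\begin{lemma}\label{annular}
After possibly replacing $a$ by $a^{-1}$, there is $\varepsilon\in\kk$ such that
\[
(1_V\otimes S)\circ c_{V^m,V}\equiv\varepsilon\,S\otimes1_V.
\]
\end{lemma}

\begin{proof}
Let $\rho(f):=\ev\circ(1\otimes f\otimes1)\circ(1\otimes\coev)$ be the rotation of $H_j$. It is invertible, so $\rho S\equiv\omega S$ with $\omega\neq0$.

For $1\leq i\leq m+1$, let $v_i\in H_{m+2}$ be obtained from $S$ by inserting a cap at the positions $i$ and $i+1$. Put $v_0:=\ev\circ(1\otimes S\otimes1)$. Then
\[
\rho v_0=v_1,\qquad\rho v_i\equiv\omega v_{i+1}\quad(1\leq i\leq m),\qquad\rho v_{m+1}=v_0.
\]
By \eqref{dims}, the space of relations $\sum\alpha_iv_i\equiv0$ is non-zero. It is stable under $\rho$, so it contains an eigenvector. By the formulas above, an eigenvector has the form
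\begin{equation}\label{relation}
v_0+\omega^{-1}\sum_{i=1}^{m+1}s^iv_i\equiv0\qquad(s\neq0).
\end{equation}
Composing any relation with a cup at the positions $j$ and $j+1$, where $2\leq j\leq m$, gives
\begin{equation}\label{rec}
\alpha_{j-1}+\delta\alpha_j+\alpha_{j+1}=0.
\end{equation}
Hence $s=\zeta^{\pm1}$, and we may assume that $s=\zeta^{-1}$.

Let $e_i$ be the Temperley--Lieb generators on $m+1$ strands. Then
\[
c_{V^m,V}=(a+a^{-1}e_1)\cdots(a+a^{-1}e_m).
\]
Since $(1\otimes S)e_i\equiv0$ for $i\geq2$, only the monomials $e_1e_2\cdots e_i$ with $0\leq i\leq m$ contribute. We bend the output to the right by $g\mapsto\ev\circ(g\otimes1)$. This takes $S\otimes1$ to $v_{m+1}$ and $1\otimes S$ to $v_0$. For $i\geq1$ it takes $(1\otimes S)e_1\cdots e_i$ to $\omega^{-1}v_i$, up to $\equiv$. So it takes $(1\otimes S)c_{V^m,V}$ to
\begin{equation}\label{expansion}
a^m\Bigl(v_0+\omega^{-1}\sum_{i=1}^m\zeta^{-i}v_i\Bigr),
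\end{equation}
again up to $\equiv$. By \eqref{relation} this is a multiple of $v_{m+1}$.
\end{proof}

\subsubsection{Removing the error term}

\begin{lemma}\label{exactpass}
After possibly replacing $a$ by $a^{-1}$, every $f\in H_m$ satisfies \eqref{pass}.
\end{lemma}

\begin{proof}
\emph{Step 1.} By Lemma \ref{annular}, $\eta:=(1\otimes S)c_{V^m,V}-\varepsilon S\otimes1$ is a morphism of $\cC$. We bend its last input and view it as a morphism $V^m\to V\otimes V\cong\one\oplus T_2$. Let $\eta_2$ be its component in $T_2$.

The composite of $S$ with a cup is a Temperley--Lieb morphism, so it satisfies \eqref{pass}. It follows that $\eta_2$ is killed by all cups. By \eqref{twist} and the naturality of $\theta$, we have $\theta_m\eta_2=\theta_2\eta_2$. Now $\theta_m/\theta_2=\zeta^{(m+4)(m-2)/2}$, and this is not $1$, as the following table shows.
\[
\begin{array}{c|c|c}
\Delta&\theta_m/\theta_2&\text{order of }\zeta\\ \hline
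D_{N+1}&\zeta^{-4}&N\ (\text{odd, at least }3)\\
E_6&\zeta^{20}&3,\ 8\text{ or }24\\
E_8&\zeta^{56}&12,\ 15,\ 20\text{ or }60
\end{array}
\]
Hence $\eta_2=0$, which means that $\eta=\varphi\otimes1_V$ for some $\varphi$. So there is a linear map $\gamma:H_m\to H_m$, equal to the identity on Temperley--Lieb morphisms, such that
\[
(1\otimes f)c_{V^m,V}=\gamma(f)\otimes1\qquad(f\in H_m).
\]

\emph{Step 2.} We identify $H_m$ with $\End_\cD(V^{r+1})$ by bending the first $r+1$ inputs. The last equation becomes
\[
\gamma(g)\otimes1=c_{V^{r+1},V}^{-1}\,(1\otimes g)\,c_{V^{r+1},V}.
\]
So $\gamma$ is an algebra automorphism. It preserves the Frobenius--Perron dimension of the image of an idempotent.

Let $(p,h)=(2,12)$. Then $T_3\cong V'X_0\oplus(V'\otimes V')X_1$ in $\cD$, and $V^3\cong V\oplus T_3$. The projection $P$ onto $V'X_0$ spans the only one-dimensional block of $\End_\cD(V^3)$, so $\gamma(P)=P$. Since $T_3$ is indecomposable in $\cC$, we have $P\not\equiv0$. Hence $\gamma$ is the identity.

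In the other cases, $T_{r+1}$ is the sum in $\cD$ of the two vertices at distance $r+1$ from $X$. Let $P$ and $Q$ be the projections onto them. Then $P+Q\equiv0$ and $P\not\equiv0$, so $\gamma$ permutes $P$ and $Q$. For $E_6$ and $E_8$ the two vertices have different dimensions, and $\gamma$ is the identity.

For $D_{N+1}$, the map $\gamma$ is the identity or $\tau$. In the second case, Proposition \ref{models}(3) gives
\[
(1\otimes\tau f)\,c^-_{V^m,V}=(1\otimes f)\,c_{V^m,V}=\tau f\otimes1.
\]
So \eqref{pass} holds for $c^-$.
\end{proof}

\subsubsection{Distinguishing the algebras}

\begin{lemma}\label{distinct}
Let $B$ be $\one$, $\one\oplus u$ or an exceptional algebra. Assume that $B\subset A_\Delta$ and that $\Hom(V^m,B)=\Hom(V^m,A_\Delta)$. Then $B=A_\Delta$.
\end{lemma}

\begin{proof}
By assumption $T_{r+1}\otimes B$ decomposes in $\cC_B$, because $T_{r+1}\otimes A_\Delta$ decomposes. Hence $B\neq\one$.

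If $u$ exists, then $p$ is odd and $\Delta$ is of type $E$. The object $T_{r+1}$ is then simple and is not fixed by $u$. So $T_{r+1}\otimes(\one\oplus u)$ is a simple module, and $B\neq\one\oplus u$.

Thus $B$ is exceptional. By \eqref{dims}, it has the same value of $m$ as $A_\Delta$. When $\cC$ has two diagrams, their values of $m$ are $28$ and $10$. Hence $B\cong A_\Delta$, and the inclusion is an equality.
\end{proof}

\subsubsection{Proof of Theorem \ref{flat}}

Let $\sigma$ be the half-braiding of $A=A_\Delta$ defined by $\cD$, and choose $a$ as in Lemma \ref{exactpass}. Let $B\subset A$ be the largest subobject on which $\sigma_V=c_{A,V}$. It is a subalgebra, since both half-braidings are compatible with the multiplication. By Lemma \ref{exactpass} we have $\Hom(V^m,B)=\Hom(V^m,A)$.

Since $A$ is commutative for $c$, a nilpotent ideal of $B$ generates a nilpotent ideal of $A$. So $B$ is exact by Theorem \ref{CSTthm}, and $(B,c)$ defines a small pair. Theorem \ref{algebras} and Lemma \ref{distinct} give $B=A$. Thus $\sigma$ is $c$ or $c^-$.

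It remains to show that $(A,c)\not\cong(A,c^-)$. By naturality, an isomorphism between them would mean that the double braiding of $A$ with $V$ is trivial. For $D_{N+1}$ this contradicts Proposition \ref{models}(3), because $\tau(P)=Q$.

Let $\Delta$ be of type $E$, and suppose that the double braiding is trivial. Then $S$ satisfies \eqref{pass} for both $c$ and $c^-$. For $c$, this says that \eqref{expansion} is congruent to $v_{m+1}$. Applying \eqref{rec} with $j=m$ to this relation gives $\omega=-a^{-m-2}$. For $c^-$ we get $\omega=-a^{m+2}$ in the same way. Hence $\zeta^{m+2}=1$. By the table above, $(p,h)$ is $(3,12)$ or $(5,30)$. In both cases $n=2$, $N$ is even and $r+1=N-1$.

Let $T_i\otimes L$ be a composition factor of $A$. Its double braiding with $V$ is trivial. The double braiding of $V$ with $L$ is a scalar, because $V\otimes L$ is simple. So the double braiding of $V$ with $T_i$ is a scalar. For $1\leq i\leq N-2$ it has the distinct eigenvalues $\zeta^{i}$ and $\zeta^{-i-2}$. Moreover $i\neq N-1$, since $A$ and $\cC'$ are even and $T_{N-1}$ is odd. Hence $i=0$, and $A$ lies in the semisimple category $\cC'$.

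Now Theorem \ref{facts}(4) gives
\[
\End_\cD(T_{r+1})=\Hom_\cC(T_{r+1},T_{r+1}\otimes A)=\kk.
\]
This is a contradiction, because $T_{r+1}$ decomposes in $\cD$. \qed

\subsection{Proof of Theorem \ref{main}}

Part (1) was proved in Lemma \ref{central}. By that lemma and Theorem \ref{algebras}, the small pairs with given invariants are divided according to their underlying algebras. These algebras are pairwise non-isomorphic by Lemma \ref{distinct}.

The algebra $\one$ gives type $A$. By Proposition \ref{current}, the algebra $\one\oplus u$ gives type $T$, and type $D$ for odd $p$. For $p=2$, the conditions $h\geq4$ and $h\equiv2\pmod4$ mean that $n=2$ and $N\geq3$. So Theorem \ref{flat} gives type $D$ for $p=2$, and type $E$ for all $p$.

The assertions on semisimplicity for the exceptional algebras are contained in Proposition \ref{models}. For $\one$ and $\one\oplus u$, the category is semisimple if $n=1$. If $n\geq2$, then $T_{N-2}$ is simple in $\cD$, as is $T_{N-1}$, and the former occurs at least twice in $V\otimes T_{N-1}$. By Lemma \ref{graphs}(1), $\cD$ is then not semisimple. \qed

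\end{document}
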